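\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title[The critical diffusion ratio]{The critical diffusion ratio for stationary patterns of an activator-inhibitor system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem for the Gierer-Meinhardt system
\[
d_1\Delta u-u+\frac{u^p}{v^q}+\sigma=0,\qquad d_2\Delta v-v+\frac{u^r}{v^s}=0 .
\]
Jiang and Ni proved that a small ratio $d_2/d_1$ excludes nonconstant positive solutions on all domains if $\max\{q,r\}<s+1$. We show that this conclusion holds if and only if $p-1\le\min\{q,r\}$ when $\sigma=0$, and if and only if $p-1\le r$ when $\sigma>0$. We also find the exact critical ratio for a large set of exponents. For $\sigma=0$ this set contains all exponents outside the range $0<r-p<s-q$, and the critical ratio of the classical model $(p,q,r,s)=(2,1,2,0)$ is $4$.
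\end{abstract}
\maketitle

\section{Introduction}

Turing \cite{Tu} observed that two substances which diffuse at different rates can form spatial patterns. The activator-inhibitor model of Gierer and Meinhardt \cite{GM} is built on this observation. Its steady states solve
\begin{equation}\label{GM}
\left\{\begin{array}{lll}
d_1\Delta u-u+\frac{u^p}{v^q}+\sigma=0&\text{in}&\Omega,\\[2pt]
d_2\Delta v-v+\frac{u^r}{v^s}=0&\text{in}&\Omega,\\[2pt]
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0&\text{on}&\partial\Omega .
\end{array}\right.
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a bounded smooth domain, $d_1,d_2>0$ and $\sigma\ge0$. The exponents are nonnegative and always satisfy
\begin{equation}\label{pqrs}
0<\frac{p-1}{r}<\frac{q}{s+1}.
\end{equation}
Solutions are understood to be smooth and positive on $\overline\Omega$. There is exactly one constant solution $(u^*,v^*)$.

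A priori bounds for \eqref{GM} go back to Takagi \cite{Ta}, Ni and Takagi \cite{NT} and del Pino \cite{dP}. They rule out patterns on a given domain when the diffusion rates are large. Jiang and Ni \cite[Theorem 1.1]{JN} found an obstruction which does not involve the domain. They gave constants $k_1,k_2>0$, depending on $p,q,r,s,\sigma$, such that
\begin{equation}\label{JN}
\begin{aligned}
u\le u^*,\ v\le v^*&\quad\text{if } q<s+1\text{ and }d_2/d_1\le k_1,\\
u\ge u^*,\ v\ge v^*&\quad\text{if } r<s+1\text{ and }d_2/d_1\le k_2.
\end{aligned}
\end{equation}
Thus every solution is constant if $\max\{q,r\}<s+1$ and $d_2/d_1\le\min\{k_1,k_2\}$. The classical exponents $(2,1,2,0)$ satisfy neither hypothesis in \eqref{JN}. More recent work treats other questions, such as unbounded domains \cite{Gh} or the parabolic problem with critical exponents \cite{SS}, and we know of no improvement of this theorem.

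Let $k^*=k^*(p,q,r,s,\sigma)$ be the infimum of the ratios $d_2/d_1$ for which \eqref{GM} has a nonconstant solution on some domain, in some dimension. Our first result decides when $k^*>0$.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] If $\sigma\ge0$ and $p-1\le\min\{q,r\}$, then every solution of \eqref{GM} with $d_2\le d_1$ is constant.
\item[(ii)] If $\sigma>0$ and $q<p-1\le r$, then $k^*>0$.
\item[(iii)] In the remaining cases, that is, if $p-1>r$, or if $\sigma=0$ and $p-1>q$, we have $k^*=0$. In fact, for all $d_1,d_2>0$ and $n\ge2$, there is a domain in $\mathbb R^n$ on which \eqref{GM} has a nonconstant solution.
\end{enumerate}
\end{theorem}

To describe the value of $k^*$, let $f=-u+u^pv^{-q}+\sigma$ and $g=-v+u^rv^{-s}$, and define
\begin{gather*}
\OO=\{(u,v)\in(0,\infty)^2:\ (u-u^*)f>0,\ (v-v^*)g>0\},\\
R(u,v)=\frac{(u-u^*)\,g(u,v)}{(v-v^*)\,f(u,v)},\qquad \kappa=\inf_{\OO}R .
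\end{gather*}
At a point of $\OO$, the equality $R=d_2/d_1$ says that the vector $(f/d_1,g/d_2)$ points straight away from $(u^*,v^*)$.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] If $d_2/d_1>\kappa$, then for every $n\ge2$ there is a domain in $\mathbb R^n$ on which \eqref{GM} has a nonconstant solution.
\item[(ii)] Assume one of the following:
\begin{enumerate}
\item[(a)] $r\ge s+1$;
\item[(b)] $r\le p$, and either $\sigma=0$ or $r\ge1$;
\item[(c)] $r>p$, $r-p\ge s-q$, and either $\sigma=0$ or $q\ge s$.
\end{enumerate}
If $R>d_2/d_1$ throughout $\OO$, in particular if $d_2/d_1<\kappa$, then every solution of \eqref{GM} is constant. Hence $k^*=\kappa$.
\end{enumerate}
\end{theorem}

For $\sigma=0$ this gives $k^*=\kappa$ unless $0<r-p<s-q$. It is natural to compare $\kappa$ with the Turing threshold, the least ratio at which the linearization about $(u^*,v^*)$ is singular on some domain. For $\sigma=0$ that threshold is
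\[
k_T=\frac{\bigl(\sqrt{qr}+\sqrt{qr-(p-1)(s+1)}\bigr)^2}{(p-1)^2}.
\]

\begin{corollary}\label{C}
Let $\sigma=0$ and $n\ge2$.
\begin{enumerate}
\item[(i)] For $(p,q,r,s)=(2,1,2,0)$, some domain in $\mathbb R^n$ carries a nonconstant solution if and only if $d_2/d_1>4$.
\item[(ii)] For common sources, $p=r$ and $q=s$, some domain in $\mathbb R^n$ carries a nonconstant solution if and only if $d_2/d_1>k_T$.
\end{enumerate}
\end{corollary}

\begin{remark}
In (i) we have $k_T=3+2\sqrt2$, so patterns occur well below the Turing threshold. For the example $(2,4,2,4)$ of \cite{JN}, part (ii) replaces the constant $1$ obtained there by the optimal constant $11+4\sqrt6\approx20.8$.
\end{remark}

Below $\kappa$, either one of the bounds \eqref{JN} already forces the solution to be constant.

\begin{theorem}\label{T3}
Let $d_2/d_1<\kappa$. A solution with $u\le u^*$, $v\le v^*$ is constant, and so is a solution with $u\ge u^*$, $v\ge v^*$. In particular, if $\max\{q,r\}<s+1$, then
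\[
\min\bigl\{\kappa,\max\{k_1,k_2\}\bigr\}\le k^*\le\kappa .
\]
\end{theorem}

\begin{remark}
We expect that $k^*=\kappa$ for all exponents, but we have not proved this. In the cases which Theorems \ref{T1}(iii) and \ref{T2}(ii) leave open, we have $p-1\le r<s+1$, hence $p-1<q$ and $1\le k^*\le\kappa$. When $\sigma=0$, these cases also satisfy $\max\{q,r\}<s+1$, so the estimate in Theorem \ref{T3} applies.
\end{remark}

The nonexistence proofs start by testing each equation with the other unknown, a device used for the Lengyel-Epstein system by Ni and Tang \cite{NTa}. The resulting integrand is negative on $\OO$ exactly when $R>d_2/d_1$ there. The main work is to correct its sign on the rest of the quadrant without losing anything on $\OO$. Some of the corrections involve the quotients $u/v^\lambda$ of \cite{JN}. Our choice of monotone multipliers was suggested by the duality for wire webs under tension \cite{Mi}. For existence we use dumbbell domains, whose reduction to two compartments goes back to Hale and Vegas \cite{HV} and Morita \cite{Mo}. Apart from \eqref{JN}, which enters only the last assertion of Theorem \ref{T3}, no result of these papers is needed.

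Section \ref{S2} contains a normalization and the estimates of $\kappa$, and Section \ref{S3} proves Theorem \ref{T3}. Theorem \ref{T2}(ii) is proved in Section \ref{S4}, and Theorem \ref{T1}(i), (ii) in Section \ref{S5}. The nonconstant solutions are constructed in Section \ref{S6}.

\section{Preliminaries}\label{S2}

Put
\[
D=\frac{d_2}{d_1},\quad m=p-1,\quad \mu=\frac mr,\quad\gamma=\frac{s+1}{r},\quad\delta=qr-m(s+1).
\]
By \eqref{pqrs}, $\delta>0$ and $\gamma<q/m$. Let $t=1-\sigma/u^*=(u^*)^{-\delta/(s+1)}\in(0,1]$, so that $t=1$ exactly when $\sigma=0$. After dividing $u,v$ by $u^*,v^*$ and dilating $\Omega$, the system becomes
\begin{equation}\label{N}
\Delta u+f=0,\quad D\Delta v+g=0,\qquad f=-u+t\frac{u^p}{v^q}+1-t,\quad g=-v+\frac{u^r}{v^s},
\end{equation}
with Neumann conditions. The constant solution is now $(1,1)$, and the values of $R$ are unchanged. We work with \eqref{N} from here on.

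On the quadrant $u,v>0$ we write
\begin{gather*}
x=\log u,\quad y=\log v,\quad\alpha=mx-qy,\quad\beta=rx-(s+1)y,\\
\psi=v^\gamma,\quad\zeta=u/\psi,\quad h(z)=1-e^{-z},\quad A_0=e^\alpha-1 .
\end{gather*}
Then $\alpha=\mu\beta-\delta y/r$, and
\begin{equation}\label{AB}
\begin{aligned}
A&:=\frac fu=tA_0+(1-t)\Bigl(\frac1u-1\Bigr)=t\zeta^mv^{-\delta/r}+\frac{1-t}{\zeta v^\gamma}-1,\\
B&:=\frac gv=e^\beta-1=\zeta^r-1 .
\end{aligned}
\end{equation}
For fixed $\zeta$, the function $A$ is strictly decreasing in $v$. In particular $(v-1)f<0$ if $g=0$ and $v\ne1$. By concavity we also have
\begin{equation}\label{Y}
A<t\mu B\qquad\text{if } m\le r,\ u\ge1,\ v>1 .
\end{equation}

The set $\OO$ contains $(u,2)$ for large $u$. On $\OO$, the inequality $(v-1)g>0$ shows that $x,y,\beta$ have the same sign. This is also the sign of $A$, and hence of $\alpha$ by \eqref{AB}. It follows that on $\OO$
\begin{equation}\label{O}
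\frac xy>\frac qm,\qquad\frac\beta\alpha>\frac1\mu,\qquad
R=\frac{h(x)B}{h(y)A}\ge\frac{R_0}{t},\quad\text{where }R_0=\frac{h(x)(e^\beta-1)}{h(y)(e^\alpha-1)} .
\end{equation}
Let $\omega(z)=\sinh(z/2)/(z/2)$, which increases strictly with $|z|$. Then
\begin{equation}\label{R0}
R_0=\frac{x\beta}{y\alpha}\cdot\frac{\omega(x)\omega(\beta)}{\omega(y)\omega(\alpha)}\cdot\exp\frac{(r-p)x+(q-s)y}{2}.
\end{equation}

\begin{lemma}\label{Lk}
\begin{enumerate}
\item[(i)] If $m>r$, or if $t=1$ and $m>q$, then $\kappa=0$.
\item[(ii)] If $m\le\min\{q,r\}$, then $R>1$ on $\OO$.
\item[(iii)] If $t<1$ and $q<m\le r$, then $\kappa>0$.
\item[(iv)] If $\gamma>1$, $r\ge p$ and $r-p\ge s-q$, then $R>\gamma/t$ on $\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $m>r$, then $R(u,2)=O(u^{r-m})$ as $u\to\infty$. If $t=1$ and $m>q$, take $v=2u^{m/q}$ and let $u\to0$. These points lie in $\OO$, with $A=2^{-q}-1$ and $-1<B<0$. Hence $R=O(v/u)\to0$.

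(ii) By \eqref{O}, $|x|>|y|$ and $|\beta|>|\alpha|$.

(iii) Here $R\ge h(x)/h(y)$. For $y>0$ this is at least $q/m$, since $h$ is concave and increasing. For $y<0$, the inequality $f<0$ gives $u>1-t$ and $v>u^{m/q}$. So $x,y$ are bounded, and $h(x)/h(y)$ is comparable to $x/y>q/m$.

(iv) We have $x/y>\gamma>1$ and $\beta/\alpha>1$. For $y>0$ the exponential factor in \eqref{R0} is at least $1$, so $R_0>x/y$. For $y<0$ we have $R_0>(e^{|x|}-1)/(e^{|y|}-1)\ge x/y$.
\end{proof}

\begin{lemma}\label{Lex}
Let $t=1$. For the exponents $(2,1,2,0)$ we have $\kappa=4$, and for common sources we have $\kappa=k_T$. In both cases $R>\kappa$ on $\OO$.
\end{lemma}

\begin{proof}
In the first case,
\[
v\bigl[(u-1)g-4(v-1)f\bigr]=(3u+1)v^2+u(u^2-5u-4)v+4u^2 .
\]
This quadratic in $v$ has discriminant $u^3(u-1)^2(u-8)$, and its coefficients are positive for $u\ge8$. It is therefore positive whenever $u\ne1$, and $R>4$ on $\OO$. Moreover $(u,2u)\in\OO$ for small $u$, and $R(u,2u)\to4$ as $u\to0$.

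In the second case $\gamma>1>\mu$, and the exponential factor in \eqref{R0} equals $1$. Setting $b=\alpha/y>0$, we obtain
\[
R>\frac{x\beta}{y\alpha}=\frac{(b+q)(rb+\delta)}{m^2b}\ge\frac{(\sqrt{qr}+\sqrt\delta)^2}{m^2}=k_T .
\]
With $b=\sqrt{q\delta/r}$ fixed, $R\to k_T$ as $y\to0$.
\end{proof}

We shall use two standard facts. First, if $w\in C^2(\overline\Omega)$ satisfies the Neumann condition, then $\nabla w=0$ and $\Delta w\ge0$ at each minimum point in $\overline\Omega$. Second, Descartes' rule of signs holds for real exponents: the number of positive zeros of a finite sum of powers, counted with multiplicity, is at most the number of sign changes of its coefficients.

\section{Maximum principle}\label{S3}

We apply the maximum principle along the supporting lines of the range of a solution, as in the theory of convex invariant sets \cite{We}.

\begin{proof}[Proof of Theorem \ref{T3}]
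Suppose that $u,v\le1$. Then $D\Delta v\ge v-v^{-s}$. By the strong maximum principle and Hopf's lemma, either $v\equiv1$, in which case $u\equiv1$, or $v<1$ on $\overline\Omega$. Assume the latter.

Let $K$ be the range of $(u,v)$. By \eqref{AB}, $f>0$ on $K\cap\{g\ge0\}$. For $\lambda\ge0$, let $K_\lambda$ be the set of minimizers of $u-\lambda v$ on $K$. Then
\[
Df\le\lambda g\quad\text{on }K_\lambda .
\]
Hence $g\neq0$ on each $K_\lambda$, and $g<0$ on $K_0$. For large $\lambda$ we have $g>0$ on $K_\lambda$. Indeed, points with $Df/\lambda\le g<0$ and $\lambda\to\infty$ would accumulate at a point of $K$ with $g=0$ and $f\le0$.

By compactness, there is a least $\lambda$ such that $K_\lambda$ contains a point $z_+=(u_+,v_+)$ with $g>0$, and $\lambda>0$. Points of $K_{\lambda'}$ with $\lambda'<\lambda$ satisfy $v\le v_+$. Letting $\lambda'\uparrow\lambda$, we find $z_-=(u_-,v_-)\in K_\lambda$ with $g<0$ and $v_-<v_+$. The segment from $z_-$ to $z_+$ meets $\{g=0\}$ at a point $(b^\gamma,b)$, where
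\[
v_-<b<1,\qquad b^\gamma-u_-=\lambda(b-v_-).
\]
The point $\tilde z=(u_-/b^\gamma,v_-/b)$ has the same value of $\zeta$ as $z_-$. Thus $B(\tilde z)=B(z_-)<0$ and $A(\tilde z)<A(z_-)<0$. Consequently $\tilde z\in\OO$ and
\[
R(\tilde z)=\lambda\frac{v_-B(\tilde z)}{u_-A(\tilde z)}<\lambda\frac{g(z_-)}{f(z_-)}\le D .
\]
This contradicts $D<\kappa$.

If $u,v\ge1$, we use the maximizers of $u-\lambda v$ instead. The signs of $f$, $g$ and $v-1$ and the order of $v_-,b,v_+$ are reversed, and the last display is unchanged. The final assertion follows from \eqref{JN} and Theorem \ref{T2}(i).
\end{proof}

\section{Energy method I: the sharp ratio}\label{S4}

In this section and the next, $m\le r$ and $(u,v)$ is a fixed solution of \eqref{N}. We put
\[
\underline v=\min\{1,\min v\},\qquad\bar v=\max\{1,\max v\},\qquad P_k=k(v-1)f-(u-1)g .
\]
Since $f\le0$ at a minimum point of $u$, we have $u>1-t$.

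We call a function $\Xi(u,v)$ \emph{admissible} if $\int_\Omega\Xi(u,v)\ge0$. We call it \emph{good} on a subset of the quadrant if, at the points of that subset with $u>1-t$ and $\underline v\le v\le\bar v$,
\[
\Xi\le0,\qquad\text{and}\qquad\Xi<0\ \text{ wherever }(v-1)g>0 .
\]

\begin{lemma}\label{Lgood}
If some admissible function is good on the whole quadrant, then $(u,v)$ is constant.
\end{lemma}

\begin{proof}
We get $(v-1)g\le0$ almost everywhere in $\Omega$. Since $\int_\Omega(v-1)g=D\int_\Omega|\nabla v|^2$, the function $v$ is constant. Then $g=0$, so $u$ is constant.
\end{proof}

\begin{lemma}\label{Ladm}
Let $\varphi$ and $\chi$ be nondecreasing and finite on the ranges of their arguments. The following functions are admissible:
\begin{enumerate}
\item[(i)] $P_D$, $\varphi(u)f$ and $\varphi(v)g$;
\item[(ii)] $\chi(u-\psi)(Df-\psi'g)$, if $\gamma\ge1$ and $\chi\le0$;
\item[(iii)] $P_k+\chi(u/v^\lambda)\,uv^\lambda(kA-\lambda B)$, where $\lambda=\min\{1,\gamma\}$ and $\chi\ge0$, provided that $k=D$, or that $\gamma\ge1$ and $k\ge D$.
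\end{enumerate}
\end{lemma}

\begin{proof}
By bounded pointwise approximation, we may assume that $\varphi,\chi$ are Lipschitz. Integration by parts gives (i), and in fact $\int_\Omega P_D=0$.

For (ii), put $\ell=u-\psi(v)$. Then $-\Delta\ell=f-\psi'g/D+\psi''|\nabla v|^2$, so
\[
\frac1D\int_\Omega\chi(\ell)(Df-\psi'g)=\int_\Omega\chi'(\ell)|\nabla\ell|^2-\int_\Omega\chi(\ell)\psi''|\nabla v|^2\ge0 .
\]

For (iii), put $w=u/v^\lambda$. Then
\begin{equation}\label{div}
-\operatorname{div}(v^{2\lambda}\nabla w)+\lambda(1-\lambda)uv^{\lambda-2}|\nabla v|^2=\frac{uv^\lambda}{D}(DA-\lambda B).
\end{equation}
Testing with $\chi(w)$ settles the case $k=D$. Now let $\gamma\ge1$. The function in (iii) is
\[
kaf+\bigl(1-u(1+\chi(u/v))\bigr)g,\qquad a=v-1+\chi(u/v)v .
\]
The function $\varphi(v)=\psi\,(1+\chi(\psi/v))$ is nondecreasing. By (i) and the case $k=D$,
\[
D\int_\Omega af\ge\int_\Omega\bigl(u(1+\chi(u/v))-\varphi(v)\bigr)g\ge0,
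\]
because both factors in the last integrand have the sign of $u-\psi$. Hence $D$ may be replaced by any $k\ge D$.
\end{proof}

For the rest of this section, $k>0$ is a number such that
\begin{equation}\label{Hk}
R>k\quad\text{on }\OO .
\end{equation}
It follows that
\begin{equation}\label{Pk}
P_k\text{ is good on }\{(v-1)g\ge0\}.
\end{equation}
This is clear if $v=1$ or $g=0$. If $(v-1)g>0$, then $(u-1)g>0$, and either $(v-1)f\le0$ or the point lies in $\OO$. In both cases $P_k<0$.

The first correction concerns small values of $u$. For $u>1-t$, the function $f$ has the sign of $N(u)-v$, where $N(u)^q=tu^p/(u-1+t)$. We have $N(1)=1$, and $N'$ has the sign of $mu-p(1-t)$. Set $\bar N=\max\{1,N\}$ for $u\le1$ and $\bar N=1$ for $u\ge1$. Then $\bar N$ is nonincreasing, so
\[
Z=k\bigl(1-\bar N(u)\bigr)f
\]
is admissible. It vanishes for $u\ge1$, and
\begin{equation}\label{Z}
Z\le0\ \text{ if }v\le1,\qquad k(v-1)f+Z\le0\ \text{ if }u<1\le v .
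\end{equation}
We shall also use the functions
\[
\varphi_c(v)=v^\gamma-c(v-1)v^{\gamma-1},\qquad\varphi_c'(v)=v^{\gamma-2}\bigl[(1-c)\gamma v+c(\gamma-1)\bigr],\qquad c>0 .
\]

The next two lemmas deal with the region $v\ge1$.

\begin{lemma}\label{U1}
Assume that $\gamma\le1$, or that $\gamma>1$, $r\ge p$, $r-p\ge s-q$ and $kt\ge\gamma$. Then there is a nondecreasing $\varphi$ on $[1,\infty)$, with $\varphi(1)=1$, such that $\Xi=P_k+Z+(\varphi(v)-1)g$ is good on $\{v\ge1\}$.
\end{lemma}

\begin{proof}
For any such $\varphi$, the claim is clear on $v=1$, and it follows from \eqref{Z} for $u<1$. So let $u\ge1$ and $v>1$, and put $c=kt\mu$.

Suppose first that $\gamma\le1$ or $c\le1$. On $[1,\infty)$, $\varphi_c$ is then monotone, or first decreasing and then increasing. Thus $\varphi=\max\{1,\varphi_c\}$ is nondecreasing. By \eqref{Y},
\[
\Xi<c(v-1)\frac uv\,g+(\varphi-u)g=(\varphi-\zeta\varphi_c)g .
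\]
The right side is nonpositive if $g<0$, or if $\varphi=\varphi_c$. At the other points $g\ge0$ and $\Xi=P_k$, so \eqref{Pk} applies.

Now suppose that $\gamma>1$ and $c>1$, and take $\varphi=1$. By \eqref{Pk}, it suffices to show that
\[
P_k=uv\bigl(kh(y)A-h(x)B\bigr)\le0\quad\text{when }B<0 .
\]
If $u\le v$, then $h(x)\le h(y)$ and $kA<cB<B$. If $v<u<v^\gamma$, then $h(x)\le\gamma h(y)$. In that case also $\beta-\alpha=(r-p)x+(q-s)y+x-y>0$, so $kA\le ktA_0\le\gamma B$. Either way $P_k\le0$.
\end{proof}

\begin{lemma}\label{U2}
Assume that $\gamma>1$, $r\le p$ and $k=D$. Then there is an admissible $X$ such that $X\le0$ on $\{v\le1\}$ and $P_D+X$ is good on $\{v\ge1\}$.
\end{lemma}

\begin{proof}
Consider
\[
E(\zeta,v)=\frac{Df-\psi'g}{\psi}=\gamma+D(1-t)v^{-\gamma}-D\zeta-\gamma\zeta^r+Dtv^{-\delta/r}\zeta^p .
\]
This function is decreasing in $v$. By Descartes' rule, it has at most two positive zeros in $\zeta$. For $v\ge1$ we have $E(0,v)>0\ge E(1,v)$, so $\{\zeta\in(0,1):E>0\}$ is an interval starting at $0$. Therefore
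\begin{equation}\label{down}
E(\zeta,v)>0,\quad\zeta'\le\zeta<1,\quad v'\le v,\quad v\ge1\quad\Longrightarrow\quad E(\zeta',v')>0 .
\end{equation}

Let $\ell=u-\psi$. For $\ell<0$, the quantity $\zeta=1+\ell/\psi(v)$ increases with both $\ell$ and $v$. Define $V(\ell_0)$ as the supremum of $v$ over the points of the quadrant with
\[
1\le v\le\bar v,\qquad\ell_0\le\ell<0,\qquad E>0,
\]
and let $V(\ell_0)=1$ if there are no such points. Then $V$ is nonincreasing, and $V(\ell)=1$ for $\ell\ge0$. By Lemma \ref{Ladm}(ii), $X=(1-V(\ell))\psi E$ is admissible.

Consider a point with $\ell<0$. If $V(\ell)>1$ and $v<V(\ell)$, then $E>0$ by \eqref{down}. If $V(\ell)<v\le\bar v$, then $E\le0$ by definition. It follows that $X\le0$ for $v\le1$. For $1\le v\le\bar v$ we get
\[
P_D+X=\bigl(v-V(\ell)\bigr)\psi E+\bigl[(v-1)\psi'-(u-1)\bigr]g\le0,
\]
since $g<0$ and $(v-1)\psi'\ge\psi-1>u-1$. At points with $\ell\ge0$ we have $X=0$, and \eqref{Pk} applies for $v\ge1$.
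\end{proof}

We turn to the region $v<1$. Since $f(\cdot,1)$ is convex and has derivative $tp-1$ at $u=1$,
\begin{equation}\label{fpos}
f>0\qquad\text{if } tp\ge1,\ u\ge1,\ v<1 .
\end{equation}

\begin{lemma}\label{L1}
Assume one of the following:
\begin{enumerate}
\item[(i)] $tp\le1$ and $r\ge1$;
\item[(ii)] $tp\ge1$, $\gamma>1$, and either $r\le p$ or $q\ge s$.
\end{enumerate}
Then there is a nondecreasing $\varphi$ on $(0,1]$, with $\varphi(1)=1$, such that $\Xi=P_k+(\varphi(v)-1)g$ is good on $\{v<1\}$.
\end{lemma}

\begin{proof}
(i) Let $b=(1-tp)/r\ge0$. On the line $v=1$, the function $f+bg$ is convex and has a double zero at $u=1$. It is strictly decreasing in $v$, hence positive for $v<1$. With $\varphi=\psi+kb(v-1)$ we obtain
\[
\Xi=k(v-1)(f+bg)+(\psi-u)g<0 .
\]

(ii) Let $l=\max\{p,r\}$. Then $q\ge\gamma(l-1)$. This follows from \eqref{pqrs} if $l=p$, and from $q\ge s>s+1-\gamma$ if $r>p$. Moreover
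\[
\zeta^l-\zeta\ge\frac{l-1}{r}(\zeta^r-1)\qquad\text{for all }\zeta>0 .
\]
Indeed, the difference is positive at $0$ and has a double zero at $1$, which exhausts the zeros allowed by Descartes' rule. Put $c=kt(l-1)/r$. For $u,v\le1$ we get
\[
kf\ge kt\bigl(u^lv^{-\gamma(l-1)}-u\bigr)=kt\psi\,(\zeta^l-\zeta)\ge cv^{\gamma-1}g .
\]
On $(0,1]$, $\varphi_c$ is increasing, or first increasing and then decreasing. Thus $\varphi=\min\{1,\varphi_c\}$ is nondecreasing. For $u\le1$,
\[
\Xi\le(\psi-u)g+(\varphi-\varphi_c)g .
\]
This suffices if $g\ge0$ or $\varphi=\varphi_c$. Otherwise $g<0$ and $\Xi=P_k$, so \eqref{Pk} applies. For $u>1$ we have $f,g>0$ by \eqref{fpos}, and so $\Xi<0$.
\end{proof}

\begin{lemma}\label{L2}
Assume one of the following:
\begin{enumerate}
\item[(i)] $tp\ge1$ and $\gamma\le1$;
\item[(ii)] $t=1$, $k\ge\gamma>1$, $r\ge p$ and $r-p\ge s-q$.
\end{enumerate}
Let $\lambda=\min\{1,\gamma\}$. There is a nondecreasing $\chi\ge0$ such that $Y=\chi(u/v^\lambda)uv^\lambda(kA-\lambda B)$ is nonpositive on $\{v\ge1\}$ and $P_k+Y$ is good on $\{v<1\}$.
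\end{lemma}

\begin{proof}
Let $w=u/v^\lambda$ and $\tilde A=tA_0+(1-t)(1/u-1)_+$. Then $A\le\tilde A$, with equality for $u\le1$. We claim that the inequality
\begin{equation}\label{sw}
k\tilde A\le\lambda B
\end{equation}
persists when $v$ increases with $w$ fixed, and also when $w>1$ increases with $v\le1$ fixed.

Let $w$ be fixed. In case (i), $B$ is constant and $\tilde A$ decreases in $v$. In case (ii), \eqref{sw} reads $ke^{\alpha-\beta}-(k-1)e^{-\beta}\le1$. Here $\alpha-\beta$ and $\beta$ have slopes $p+s-q-r\le0$ and $r-s-1<0$ in $y$, so the left side decreases. Next let $v\le1$ be fixed and $w>1$. Then $\zeta>1$, and
\[
\frac{\tilde A}{B}=tv^{-\delta/r}\frac{\zeta^m-1}{\zeta^r-1}+\frac{t(v^{-\delta/r}-1)+(1-t)(1/u-1)_+}{\zeta^r-1}
\]
is nonincreasing in $\zeta$ because $m\le r$. This proves the claim.

For $w>1$, let $V(w)$ be the least $v\in[\underline v,1]$ at which \eqref{sw} holds. Put $V(w)=1$ if there is no such $v$, or if $w\le1$. Then $V$ is nonincreasing, and $\chi=(1-V)V^{-\lambda}$ is nonnegative and nondecreasing. Where $\chi>0$, \eqref{sw} holds for all $v\ge V$. Hence $Y\le0$ for $v\ge1$.

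Let $\underline v\le v<1$ and $w>1$, so that $B>0$. The number $a=v-1+\chi v^\lambda$ has the sign of $v-V$, and
\begin{align*}
P_k+Y&=ua(kA-\lambda B)-uvB\Bigl[1+\lambda\Bigl(\frac1v-1\Bigr)-\frac1u\Bigr]\\
&=kaf-\bigl(u-1+\lambda\chi uv^{\lambda-1}\bigr)g .
\end{align*}
The square bracket is positive, since $1/u<v^{-\lambda}\le1+\lambda(1/v-1)$. If $v\ge V$ or $u\le1$, then $a(kA-\lambda B)\le0$, so the first line is negative. If $v<V$ and $u>1$, the second line is negative by \eqref{fpos}.

Finally let $v<1$ and $w\le1$, so that $Y=0$. By \eqref{Pk}, only the points $v^\gamma<u\le v$ in case (ii) remain. There $u^{r-p}\le v^{s-q}$, so $f\ge g>0$. Also $1-u\le\gamma(1-v)\le k(1-v)$. Hence $P_k\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Since $R>D$ on $\OO$, Lemma \ref{Lk}(i) gives $m\le r$. By Lemma \ref{Lgood}, it suffices to find an admissible function which is good on the whole quadrant. In each formula below, $\varphi$ is given on $v\ge1$ and on $v\le1$ by the lemmas cited, and it equals $1$ where they do not define it. Admissibility follows from Lemma \ref{Ladm}. Recall that $Z,X\le0$ for $v\le1$ and $Y\le0$ for $v\ge1$.

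(a) Here $\gamma\le1$ and $r\ge1$. Take $k=D$. If $tp\le1$, use $P_k+Z+(\varphi-1)g$ with Lemmas \ref{U1} and \ref{L1}(i). If $tp>1$, use $P_k+Z+(\varphi-1)g+Y$ with Lemmas \ref{U1} and \ref{L2}(i).

In the other two cases we may now assume that $\gamma>1$.

(b) Take $k=D$, and use $P_D+X+(\varphi-1)g$ with Lemmas \ref{U2} and \ref{L1}. The latter applies because $r\ge1$ or $tp=p>1$.

(c) Take $k=\max\{D,\gamma/t\}$, which satisfies \eqref{Hk} by Lemma \ref{Lk}(iv). If $q\ge s$, use $P_k+Z+(\varphi-1)g$ with Lemmas \ref{U1} and \ref{L1}. If $t=1$, use $P_k+Z+(\varphi-1)g+Y$ with Lemmas \ref{U1} and \ref{L2}(ii).
\end{proof}

\section{Energy method II: the full range of exponents}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}(i) and (ii)]
In (ii) we have $\gamma<q/m<1$. So part (ii), and part (i) for $\gamma\le1$, follow from Lemma \ref{Lk} and case (a) of Theorem \ref{T2}(ii). It remains to treat
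\[
\gamma>1,\qquad m\le r,\qquad D\le1 .
\]
Write $DA-B=e^\beta(\Phi-1)$, where
\[
\Phi(x,y)=Dte^{\alpha-\beta}+D(1-t)e^{-x-\beta}+(1-D)e^{-\beta}.
\]
The function $\Phi$ is convex, it is nonincreasing in $x$, and $\Phi(0,0)=1$. Let $w=u/v$.

\emph{Step 1. We have $\Phi(y,y)\ge1$ for $\log\underline v\le y\le0$.}
Suppose not. Then $\underline v<1$, and $\Phi(y,y)\ge1$ for $y\ge0$ by convexity. Moreover $\Phi$ is strictly decreasing in $x$. Otherwise $D=t=1$ and $m=r$, so that $\Phi=e^{-\delta y/r}$ and the assertion holds.

At a minimum point of $v$ we have $g\le0$, so $\min w\le\underline v^{\gamma-1}<1$. Consider a minimum point of $w$. There $x<y$ and $\zeta=w/v^{\gamma-1}\le1$, and \eqref{div} gives $\Phi\le1$. But if $y\ge0$, then $\Phi(x,y)>\Phi(y,y)\ge1$. If $y<0$, then $\Phi(x,y)\ge\Phi(\gamma y,y)>1$, because $A>0=B$ at $(v^\gamma,v)$. This is a contradiction.

\emph{Step 2. The multipliers.}
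For $w>1$, the set of $v\in[\underline v,1]$ such that $DA\le B$ at $(wv,v)$ contains $1$. By convexity of $\Phi$ it is an interval $[V(w),1]$, and it grows with $w$. Put $V(w)=1$ for $w\le1$, and set
\[
\chi=\frac1V-1,\qquad a=v-1+\chi(w)v=\frac{v}{V(w)}-1 .
\]
Then $\chi$ is nonnegative and nondecreasing. Using Step 1 when $w\le1$, we obtain
\begin{equation}\label{sign}
a(DA-B)\le0\qquad\text{for }\underline v\le v<1 .
\end{equation}
Let $c=Dt\mu\le1$ and
\[
J(u,v)=u\Bigl[(1-c)\bigl(1+\chi(u/v)\bigr)+\frac cv\Bigr].
\]
Define $\varphi(v)=v^{\gamma-1}$ for $v\le1$ and $\varphi(v)=J(v^\gamma,v)$ for $v\ge1$. This function is nondecreasing. With $k=D$ in the definition of $Z$, Lemma \ref{Ladm} shows that
\[
\Xi=Daf+\bigl(\varphi(v)-u(1+\chi(w))\bigr)g+Z
\]
is admissible.

\emph{Step 3. The function $\Xi$ is good.}
For $\underline v\le v<1$, \eqref{Z} and \eqref{sign} give
\[
\Xi\le ua(DA-B)+(\psi-u)B\le(\psi-u)B\le0,
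\]
and the last inequality is strict when $g\ne0$. For $u<1\le v$ we have $\chi=0$, and $\Xi<0$ by \eqref{Z}. For $u\ge1$ and $v>1$ we have $a>0$, so \eqref{Y} gives
\[
\Xi<\bigl(J(\psi,v)-J(u,v)\bigr)g\le0,
\]
since $J$ is increasing in $u$. For $u\ge1$ and $v=1$ the same estimate holds with a weak inequality. Lemma \ref{Lgood} completes the proof.
\end{proof}

\section{Existence of nontrivial solutions}\label{S6}

Let $D>\kappa$ and $n\ge2$, and write $F=(F_1,F_2)=(f,g/D)$. We shall join two balls by a thin neck. The solution will be close to $(1,1)$ on one ball, which is large, and close to a point of $\OO$ on the other.

Choose $(u_0,v_0)\in\OO$ with $R<D$. Both $f$ and $g$ decrease in $v$. Hence, as $v$ moves from $v_0$ towards $1$, the point $(u_0,v)$ stays in $\OO$, and $R\to\infty$. This gives a path $c_0(\tau)\in\OO$, $0\le\tau\le1$, with
\[
R(c_0(0))<D<R(c_0(1)).
\]
The Jacobian determinant of $F$ at $(1,1)$ is $(t\delta+(1-t)(s+1))/D>0$. So for small $\rho>0$ there is a continuous map $c_1(\eta)$, defined for $\eta\in\mathbb R^2$ with $|\eta|\le\rho$, such that $F(c_1(\eta))=\eta$ and $c_1(0)=(1,1)$. Put
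\[
e=(e_1,e_2)=c_0(\tau)-c_1(\eta),\qquad\Lambda_0=\frac{e_1}{F_1(c_0)},\qquad Q=\frac{\Lambda_0F_2(c_0)}{e_2}-1 .
\]
At $\eta=0$ we have $e_2\ne0$, $\Lambda_0>0$ and $Q=R(c_0)/D-1$. After decreasing $\rho$, we can therefore fix positive constants $\Lambda_\pm$ and $M$ such that, for all $\tau$ and $\eta$,
\begin{equation}\label{fin}
e_2\ne0,\quad\Lambda_-<\Lambda_0<\Lambda_+,\quad|e|<\Lambda_-M\rho,\quad Q|_{\tau=0}<0<Q|_{\tau=1}.
\end{equation}

Denote points of $\mathbb R^n$ by $\xi=(\xi_1,\xi')$. Let $U_0,U_1$ be balls of volumes $1$ and $M$, with centers $o_0=(-L,0)$ and $o_1=(L,0)$, where $L$ exceeds both radii. Let $B_i\Subset U_i$ be concentric balls with a common radius $\varrho_0$. Choose uniformly bounded smooth domains
\[
\Omega_j=\{|\xi'|<b_j(\xi_1)\}\supset U_0\cup U_1,\qquad|\Omega_j\setminus(U_0\cup U_1)|\to0,
\]
which coincide with $U_0\cup U_1$ for $|\xi_1|\ge L$. We require $b_j$ to be nonincreasing on $[-L,0]$ and nondecreasing on $[0,L]$. Such domains are obtained by adding a cylinder of radius $1/j$ and rounding the corners. The plane $\xi_1=0$ cuts $\Omega_j$ into two parts, which are star-shaped about $o_0$ and $o_1$ respectively. We write $\Omega=\Omega_j$, and constants $C$ do not depend on $j$.

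Let $H_1$ minimize $\int_\Omega|\nabla H|^2$ among the functions equal to $0$ on $B_0$ and to $1$ on $B_1$. Put $H_0=1-H_1$ and $\varepsilon=\int_\Omega|\nabla H_1|^2>0$. Comparison with a fixed Lipschitz function which is constant on each $U_i$ shows that $\varepsilon\to0$ as $j\to\infty$. We have $0\le H_i\le1$, and Poincar\'e's inequality on $U_0$ and $U_1$ gives
\begin{equation}\label{H}
\|H_i-\mathbf 1_{U_i}\|_{L^2(\Omega)}\to0 .
\end{equation}
By Green's formula,
\begin{equation}\label{Green}
\int_\Omega\nabla z\cdot\nabla H_i=\varepsilon\bigl(\langle z\rangle_i-\langle z\rangle_{1-i}\bigr),\qquad\langle z\rangle_i:=\frac1\varepsilon\int_{\partial B_i}z\,|\partial_\nu H_1| ,
\end{equation}
where the normal derivative is taken from outside $B_i$. The choices $z=1$ and $z=H_1$ show that $\langle\cdot\rangle_i$ is the average with respect to a probability measure.

\begin{lemma}\label{Lest}
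Let $z\in W^{2,n+1}(\Omega)$ be a scalar function which satisfies the Neumann condition, $|\Delta z|\le C_0\varepsilon$ and $|\langle z\rangle_i|\le C_0$ for $i=0,1$. Then
\[
\min_i\langle z\rangle_i-C\sqrt\varepsilon\le z\le\max_i\langle z\rangle_i+C\sqrt\varepsilon\ \text{ in }\Omega,\qquad\|z-\langle z\rangle_i\|_{L^2(U_i)}\le C\sqrt\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $d$ exceed the diameters of all the $\Omega_j$. Define a continuous function $G$ by $G=0$ on $[0,\varrho_0]$ and $G'(\varrho)=(d^n-\varrho^n)/(n\varrho^{n-1})$ on $(\varrho_0,d)$. Put $T(\xi)=G(\min_i|\xi-o_i|)$.

On each of the two parts of $\Omega$ we have $-\Delta T=1$ outside $B_i$. By star-shapedness, $\partial_\nu T\ge0$ on the boundary of each part. Hence $\int_\Omega\nabla T\cdot\nabla\phi\ge\int_\Omega\phi$ for every nonnegative $\phi\in H^1(\Omega)$ which vanishes on $B_0\cup B_1$. Taking $\phi=(\pm z-\sup_{B_0\cup B_1}(\pm z)-C_0\varepsilon T)_+$, we find $\nabla\phi=0$. Thus
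\[
\sup_\Omega(\pm z)\le\sup_{B_0\cup B_1}(\pm z)+C\varepsilon .
\]
Integration by parts and interior estimates in $U_i$ give
\[
\|\nabla z\|_{L^2(\Omega)}^2\le C\varepsilon\|z\|_\infty,\qquad\operatorname*{osc}_{B_i}z\le C\bigl(\|\nabla z\|_{L^2(\Omega)}+\varepsilon\bigr).
\]
These three inequalities yield $\|z\|_\infty\le C+C(\varepsilon\|z\|_\infty)^{1/2}$, so $\|z\|_\infty\le C$. Using them again gives the first assertion. The second follows from Poincar\'e's inequality on $U_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Choose a compact rectangle $S\subset(0,\infty)^2$, with sides parallel to the axes, whose interior contains all the points $c_0(\tau)$ and $c_1(\eta)$. Let $\tilde F$ be a bounded Lipschitz extension of $F|_S$ to $\mathbb R^2$. For $\theta>0$, consider the closed bounded convex set
\[
\mathcal K=\bigl\{(\tau,\Lambda,\eta,w):\ 0\le\tau\le1,\ \Lambda_-\le\Lambda\le\Lambda_+,\ |\eta|\le\rho,\ \|w\|_{L^2(\Omega;\mathbb R^2)}\le\theta\bigr\}.
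\]
Given a point of $\mathcal K$, put $z=c_0H_0+c_1H_1+w$ and
\[
E_i=(E_{i,1},E_{i,2})=\Lambda\int_\Omega\tilde F(z)H_i-(c_i-c_{1-i}),\qquad i=0,1 .
\]
By \eqref{H}, uniformly on $\mathcal K$,
\begin{equation}\label{E}
|E_0-\Lambda F(c_0)+e|+|E_1-\Lambda M\eta-e|\le C\theta+o(1)\qquad\text{as }j\to\infty .
\end{equation}

Since $E_0+E_1=\Lambda\int_\Omega\tilde F(z)$, the Neumann problem
\[
-\Delta\hat z=\varepsilon\Bigl(\Lambda\tilde F(z)-\sum_{i=0,1}E_i\frac{\mathbf 1_{B_i}}{|B_i|}\Bigr),\qquad\langle\hat z\rangle_1=c_1,
\]
has a unique solution. Testing with $H_0$ and using \eqref{Green}, we get $\langle\hat z\rangle_0=c_0$. Let $\Pi$ be the nearest point projection of $\mathbb R$ onto $[0,1]$, and define
\begin{gather*}
\hat\tau=\Pi\Bigl(\tau-\frac{E_{0,2}}{e_2}\Bigr),\qquad\hat\Lambda=\Lambda-\frac{E_{0,1}}{F_1(c_0)},\\
\hat\eta=\eta-\frac{E_1}{\Lambda M},\qquad\hat w=\hat z-c_0H_0-c_1H_1 .
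\end{gather*}

By \eqref{E}, $\hat\Lambda$ and $\hat\eta$ differ from $\Lambda_0$ and $-e/(\Lambda M)$ by at most $C\theta+o(1)$. By Lemma \ref{Lest}, applied to each component of $\hat z$, and by \eqref{H}, we have $\|\hat w\|_{L^2}=o(1)$. Take $\theta$ small and then $j$ large. In view of \eqref{fin}, the map $(\tau,\Lambda,\eta,w)\mapsto(\hat\tau,\hat\Lambda,\hat\eta,\hat w)$ sends $\mathcal K$ into itself. It is continuous and compact, so it has a fixed point by Schauder's theorem.

At the fixed point, $z=\hat z$, $E_1=0$ and $E_{0,1}=0$. By \eqref{E},
\[
|\Lambda-\Lambda_0|+|E_{0,2}/e_2-Q|\le C\theta+o(1).
\]
For small $\theta$ and large $j$, the signs of $Q$ in \eqref{fin} exclude $\tau=0$ and $\tau=1$. Hence $E_{0,2}=0$ as well. By Lemma \ref{Lest}, $z$ takes its values in $S$ when $j$ is large. Thus $z$ is a positive solution of
\[
\Delta z+\varepsilon\Lambda F(z)=0\ \text{ in }\Omega,\qquad\partial_\nu z=0\ \text{ on }\partial\Omega,
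\]
and it is smooth by elliptic regularity. It is not constant, because $\langle z\rangle_0-\langle z\rangle_1=e\ne0$. Dilating $\Omega$ by the factor $\sqrt{\varepsilon\Lambda}$ gives a nonconstant solution of \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii) and Corollary \ref{C}]
The first follows from Theorem \ref{T2}(i) and Lemma \ref{Lk}(i). The corollary follows from Theorem \ref{T2} and Lemma \ref{Lex}, since $(2,1,2,0)$ falls under case (a) and common sources fall under case (b).
\end{proof}

\end{document}
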